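# A short proof of the no-(k+1)-in-line theorem for large k

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that for all $n\ge k\ge 10^{11}$, the $n\times n$ grid contains $kn$ points with no $k+1$ on a line. This implies the theorem of Kovács, Nagy and Szabó for $k\ge C\log n$, and lowers the threshold $10^{37}$ of Grebennikov and Kwan. We shuffle the columns of a cyclic band and then repair the overfull lines by random $2\times2$ switches. The only probabilistic tools are linearity of expectation and the union bound.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. Let $f_k(n)$ be the largest size of a subset of $[n]^2$ with at most $k$ points on every line. Counting by rows gives $f_k(n)\le kn$. The case $k=2$ is Dudeney's no-three-in-line problem. For large $k$, Kovács, Nagy and Szabó showed that the trivial bound is exact.

**Theorem A** ([3]). *For every $C>(\log(7/5)-2/7)^{-1}\approx19.7$ there is $N_C$ such that $f_k(n)=kn$ whenever $n\ge N_C$ and $C\log n\le k\le n$.*

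**Previous proofs.** The proof in [3] treats three ranges of $k$. One is handled explicitly. The other two use random regular graphs arranged in weighted $4\times4$ and $5\times5$ block patterns, each with its own geometric computation and tail estimate. Two further lemmas remove divisibility conditions on $n$ and $k$.

Grebennikov and Kwan [2] proved that $f_k(n)=kn$ for all $n\ge k\ge10^{37}$. They combine the framework of [3] with repeated use of the Lovász Local Lemma, spread distributions and the Ore–Ryser criterion.

Ghosal, Goenka, Grebennikov, Keevash, Kwan and Pham [1] proved that $f_k(n)=kn$ for all $k\ge3$ and $n\ge\max(n_0,k)$, where $n_0$ is an absolute constant. They handle bounded $k$ using the Ehard–Glock–Joos theorem on pseudorandom hypergraph matchings, and rely on [2] for $k\ge10^{37}$.

**What is new.** We prove the following directly, without quoting any of these results or tools.

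**Theorem 1.** *If $n\ge k\ge10^{11}$, then $f_k(n)=kn$.*

Theorem A follows, in fact for every $C>0$, by taking $N_C=\lceil\exp(10^{11}/C)\rceil$. We have not optimised the constant. The proof needs no weighted block patterns, divisibility adjustments, Chernoff-type bounds, local lemma or matching theorems.

**The idea.** In a random set with $k$ points in each row and column, the long diagonals carry about $k$ points each, so some of them overflow. The block patterns of [3] are designed to prevent this. We simply allow it. One moment computation shows that the total overflow is $O(n)$, and that only $O(n/\sqrt k)$ lines come within about $\sqrt k$ of the limit. We remove the overflow by $O(n)$ random switches that put no new points on those lines. Any other line gains $O(1)$ points in expectation and has room for about $\sqrt k$.

**Credit.** The explicit construction in Section 2 is that of [3], where factorial moments are also used. Random switches were used to complete partial configurations by Luria and Simkin [4] for the $n$-queens problem, and in [1] for the present problem. The convergent sum over directions in Lemma 2 also plays a key role in [1].

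## 2. Notation and the case $k\ge 2n/3$

Fix $n\ge k\ge10^{11}$. Call $S\subseteq[n]^2$ *regular* if it has exactly $k$ points in each row and each column. Let $\mathcal L$ be the family of lines that are neither horizontal nor vertical and contain more than $k$ grid points. We identify each $\ell\in\mathcal L$ with its set of grid points, and put $w(\ell)=|\ell|/n$. It suffices to find a regular set with at most $k$ points on every $\ell\in\mathcal L$.

If $\ell$ has primitive direction vector $(u,v)$, its *modulus* is $M=\max(|u|,|v|)$. Then
$$|\ell|-1\le (n-1)/M. \tag{1}$$

Suppose first that $j:=n-k\le n/3$. By (1), all lines in $\mathcal L$ have slope $\pm1$. The two $j\times j$ squares
$$[1,j]\times[1,j]\qquad\text{and}\qquad[j+1,2j]\times[n-2j+1,n-j]$$
share no row or column, and they are centred on the lines $y=x$ and $x+y=n+1$ respectively. Delete both squares from the grid. Index the other $m=n-2j\ge j$ columns, and the other $m$ rows, by $\mathbb Z_m$. In this subgrid, delete the points $(a,b)$ with $b-a\in\{1,\dots,j\}\pmod m$.

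The remaining set is regular. A line in $\mathcal L$ has $n-c$ grid points for some $0\le c<j$, and $j-c$ of these lie in one of the deleted squares. So it keeps at most $n-j=k$ points, as required.

From now on assume $k<2n/3$, and put
$$r=\lfloor\sqrt k/3\rfloor,\qquad\text{so that}\qquad r\ge10^5\quad\text{and}\quad 9r^2\le k<9(r+1)^2 .$$

## 3. The starting set

**Lemma 2.** *For $4\le s\le k/2$ we have $\displaystyle\sum_{\ell\in\mathcal L}w(\ell)^s\le\frac{16n}{s-3}$.*

*Proof.* There are at most four lines of modulus $1$ of each size. These lines contribute at most
$$4\sum_{i=1}^n (i/n)^s\le 4+\frac{4n}{s+1}\le\frac{8n}{s-3}.$$

There are at most $4M$ directions of modulus $M$. The lines in one such direction are disjoint, so their weights $w(\ell)$ sum to at most $n$. By (1) and $|\ell|>k$, each of them has $w(\ell)\le(1+1/k)/M$, and hence $w(\ell)^{s-1}\le 2M^{1-s}$. So the lines of modulus at least $2$ contribute at most
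$$8n\sum_{M\ge2}M^{2-s}\le 8n\int_1^\infty z^{2-s}\,dz=\frac{8n}{s-3}.\qquad\square$$

We write $a_+=\max(a,0)$ and $(a)_r=a(a-1)\cdots(a-r+1)$. Part (a) of the next lemma says that little needs repairing. Part (b) will supply the switches.

**Lemma 3.** *There is a regular set $S_0$ such that*

**(a)** $\displaystyle\sum_{\ell\in\mathcal L}\bigl(|S_0\cap\ell|-k+3r\bigr)_+\le300n$;

**(b)** $|S_0\cap(X\times Y)|\ge kn/25$ *for all $X,Y\subseteq[n]$ with $|X|=|Y|=n-k$.*

*Proof.* Let $\pi$ be a uniformly random permutation of $[n]$, and put
$$S_0=\{(x,y)\in[n]^2:\ y-\pi(x)\in\{0,1,\dots,k-1\}\pmod n\}.$$
Thus column $x$ holds the cyclic interval of length $k$ starting at $\pi(x)$, and $S_0$ is regular. We show that (a) holds for some $\pi$ and that (b) holds for every $\pi$.

(a) Put $t_\ell=|S_0\cap\ell|$. Any $r$ distinct points of $\ell\in\mathcal L$ lie in distinct columns, so they all belong to $S_0$ with probability at most $k^r/(n)_r$. Hence
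$$\mathbb E\,(t_\ell)_r\le k^r\,\frac{(|\ell|)_r}{(n)_r}\le k^r w(\ell)^r .$$
For $t\ge k-3r$ we have
$$(t)_r\ \ge\ (t-r)^r\ \ge\ r(k-4r)^{r-1}(t-k+3r)\ \ge\ \tfrac r2\,k^{r-1}(t-k+3r).$$
The second inequality keeps one term of the binomial expansion of $((k-4r)+(t-k+3r))^r$. The third uses $(1-4r/k)^{r-1}\ge1-4r^2/k\ge\frac12$. By Lemma 2,
$$\mathbb E\sum_{\ell\in\mathcal L}(t_\ell-k+3r)_+\ \le\ \frac{2k}{r}\sum_{\ell\in\mathcal L}w(\ell)^r\ \le\ \frac{32kn}{r(r-3)}\ \le\ 300n .$$

(b) Let $h=\lfloor(n-k)/2\rfloor$. Order the columns $x\in X$ by the value of $\pi(x)$, and pair the $i$th with the $(i+h)$th for $1\le i\le h$. In each pair, the two starting points cut the cycle $\mathbb Z_n$ into arcs of lengths $d$ and $n-d$, both at least $h$. So the two intervals together cover at least
$$\min(k,d)+\min(k,n-d)\ \ge\ k+\min(k,h)$$
rows, where we used $n\ge k+h$. Only $k$ rows lie outside $Y$, so each pair contributes at least $\min(k,h)$ points to $S_0\cap(X\times Y)$. Since $n-k>n/3>k/2$, the total is at least
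$$h\min(k,h)\ \ge\ \Bigl(\frac n6-\frac12\Bigr)\Bigl(\frac k4-\frac12\Bigr)\ \ge\ \frac{kn}{25}.\qquad\square$$

## 4. The repair

Fix $S_0$ as in Lemma 3. On each $\ell\in\mathcal L$ mark $(|S_0\cap\ell|-k)_+$ points of $S_0$, and let $B$ be the set of marked points. Then $S_0\setminus B$ has at most $k$ points on every line. Call $\ell\in\mathcal L$ *heavy* if $|S_0\cap\ell|>k-2r$. By Lemma 3(a),
$$|B|\le300n,\qquad \#\{\text{heavy lines}\}\le\frac{300n}{r}\le\frac{3n}{1000}. \tag{2}$$

**The process.** Start with $S=S_0$, and perform one step for each point of $B$, in a fixed order. Each step removes two points from $S$ and inserts two. It *hits* a line if it inserts a point on that line. A line of $\mathcal L$ is *closed* if it is heavy or has already been hit $r$ times. The step for $(x,y)\in B$ is as follows.

> If more than $n/200$ lines are closed, abort. Otherwise choose a *partner* $(x',y')\in S_0\setminus B$, not chosen before, such that neither $(x,y')$ nor $(x',y)$ lies in $S$ or on a closed line. Choose it uniformly at random among all such points. In $S$, replace $(x,y)$ and $(x',y')$ by $(x,y')$ and $(x',y)$.

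Each step keeps $S$ regular. We check below that a partner always exists.

**A run that does not abort proves the theorem.** At the end of such a run, $S$ consists of points of $S_0\setminus B$ and inserted points. A heavy line contains no inserted point, so it has at most $k$ points of $S$. Any other line of $\mathcal L$ started with at most $k-2r$ points and was hit at most $r$ times, gaining at most two points each time. So it too has at most $k$ points of $S$.

**There are many partners.** Consider a step, for the point $(x,y)$, at which the process does not abort. A line $\ell\in\mathcal L$ meets column $x$ at most once and row $y$ at most once. So $(x,y')\in\ell$ determines $y'$, and $(x',y)\in\ell$ determines $x'$. As $S_0$ is regular,
$$\text{at most $2k$ choices of $(x',y')\in S_0$ would make the step hit $\ell$.} \tag{3}$$

The sets $X=\{x'\in[n]:(x',y)\notin S\}$ and $Y=\{y'\in[n]:(x,y')\notin S\}$ both have size $n-k$. By Lemma 3(b), $X\times Y$ contains at least $kn/25$ points of $S_0$. At most $2|B|\le600n$ of these lie in $B$ or were chosen before. By (3), each closed line rules out at most $2k$ more. So the number of possible partners is at least
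$$\frac{kn}{25}-600n-2k\cdot\frac n{200}\ \ge\ \frac{kn}{50}.$$
By (3) again, whatever has happened so far, the step hits any given $\ell\in\mathcal L$ with conditional probability at most $100/n$.

**Few lines become closed.** Fix $\ell\in\mathcal L$, and let $N$ be the number of points of $B$ that share a row or column with a grid point of $\ell$. Only the steps for these $N$ points can hit $\ell$. We have $N\le300n$ by (2), and $N\le2k|\ell|$ because $S_0$ is regular.

Any $r$ specified steps are all performed and all hit $\ell$ with probability at most $(100/n)^r$. By the union bound, $\binom Nr\le(eN/r)^r$ and $r\ge10^5$,
$$\mathbb P(\ell\text{ is hit $r$ times})\ \le\ \binom Nr\Bigl(\frac{100}{n}\Bigr)^r\ \le\ \Bigl(\frac{N}{360n}\Bigr)^r\ \le\ \Bigl(\frac56\Bigr)^{r-4}k^4\,w(\ell)^4 .$$
The last inequality uses $N\le300n$ in $r-4$ of the factors and $N\le2k|\ell|$ in the other four.

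Sum over $\ell$ using Lemma 2 with $s=4$. Since $k<10r^2$ and $r\ge10^5$, the expected number of lines of $\mathcal L$ that are hit $r$ times is at most
$$16n\,k^4(5/6)^{r-4}\ <\ n/1000 .$$
Together with (2), this shows that the expected number of closed lines when the process stops is less than $4n/1000$. An aborted run stops with more than $5n/1000$ closed lines. Hence some run does not abort, which proves Theorem 1. $\square$
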